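\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{expl}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
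\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness of blow-ups in the fractional one-phase problem]{Uniqueness of blow-ups with an isolated singularity for the fractional one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R35, 35R11, 35B40}
\keywords{Thin one-phase problem, fractional Laplacian, uniqueness of blow-ups, \L ojasiewicz--Simon inequality}

\begin{abstract}
We study singular points of the free boundary in the fractional (or thin) one-phase problem, for every order $s\in(0,1)$. We prove that if one blow-up of a solution is a cone whose free boundary is regular away from the vertex, then the blow-up is unique. The convergence has a logarithmic rate, and the free boundary is a $C^{1}$ deformation of that of the cone. The same holds at infinity. No integrability of the cone is assumed, and the result covers minimizers as well as non-degenerate stationary solutions. The proof writes the solution as the image of the cone by a diffeomorphism, and shows that the energy is an analytic function of this diffeomorphism although the composition itself is not differentiable.
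\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The fractional one-phase problem was introduced by Caffarelli, Roquejoffre and Sire~\cite{CRS2010} as a non-local version of the problem of Alt and Caffarelli~\cite{AC1981}. One minimizes the sum of the squared $H^{s}$ semi-norm of a non-negative function on $\RR^{n}$ and of the measure of its positivity set. Through the extension of Caffarelli and Silvestre~\cite{CS2007}, this leads to the functional
\begin{equation}\label{eq:J}
  J(U) = \int_{z>0} z^{1-2s}\abs{\nabla U}^{2}\,dx\,dz + \Lambda \abs{\set{x;\; U(x,0)>0}},
\end{equation}
whose free boundary has codimension two in $\RR^{n+1}$. Minimizers are of class $C^{s}$ and non-degenerate~\cite{CRS2010}. Flat free boundaries are of class $C^{1,\gamma}$, as shown by De Silva and Roquejoffre~\cite{DR2012} for $s=1/2$ and by De Silva, Savin and Sire~\cite{DSS2014} in general. The singular set has dimension at most $n-3$ \cite{DS2015,EKPSS2021}.

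The present paper is concerned with the shape of a solution at a singular point, which we place at the origin. By a monotonicity formula of Weiss type~\cite{Wei1999,All2012}, the rescaled functions
\begin{equation*}
  U_{r}(X) := r^{-s}U(rX)
\end{equation*}
converge along subsequences, as $r\to0$, to homogeneous solutions called \emph{blow-ups}. The formula does not prevent the limit from depending on the subsequence, and we are led to the following question.

\begin{pb}
Suppose that one blow-up of $U$ has a free boundary which is regular away from the origin. Does the whole family $U_{r}$ converge as $r\to 0$?
\end{pb}

For minimal surfaces and harmonic maps, the corresponding statement is the theorem of Simon~\cite{Sim1983}. For the classical one-phase problem, it was proved for minimizers by Engelstein, Spolaor and Velichkov~\cite{ESV2020}, and recently for Lipschitz stationary solutions by Carducci and Velichkov~\cite{CV2026}. These two papers are the closest to ours. To our knowledge the problem has remained open for~\eqref{eq:J}, even for $s=1/2$.

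Simon's method requires an analytic functional with a Fredholm Hessian. Here the solution behaves like $\rho^{s}$, where $\rho$ is the distance to the free boundary. When the free boundary moves, its variation behaves like $\rho^{s-1}$, so that it is unbounded and has infinite energy. These are the \emph{large solutions} which appear in the stability condition of Fern\'andez-Real and Ros-Oton~\cite{FR2024}.

Our way around this has a parallel in the work of Escher and Kolev~\cite{EK2014} on fractional Sobolev metrics on diffeomorphism groups, itself based on Ebin and Marsden~\cite{EM1970}. Composition with a diffeomorphism is not differentiable, but they showed that a Fourier multiplier \emph{conjugated} by a diffeomorphism depends smoothly on it, because the terms which lose derivatives cancel. The equation then becomes a smooth one on a Banach manifold, and its invariance under a one-parameter group controls one more derivative. Two similar principles apply here to the multiplier $\abs{\xi}^{2s}$ and to the group of dilations. Since we conjugate this multiplier through its extension, their symbol estimates are not needed. The cancellation we have to find concerns the singularities of the cone.

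In theorem~\ref{thm:analyticity}, we show that near the cone the energy equals a variational integral with a \emph{fixed singular weight} and an \emph{analytic Lagrangian}, in which the free boundary no longer appears. This yields a \L ojasiewicz--Simon inequality (corollary~\ref{cor:LS}). We then answer the problem positively for every $s\in(0,1)$ and in every dimension (theorem~\ref{thm:main}): the family $U_{r}$ converges at the rate $\abs{\log r}^{-\beta}$, and the free boundary is $C^{1}$-diffeomorphic to that of the cone. The theorem applies to non-minimizing solutions and to blow-downs too. For minimizers, it gives uniqueness of the blow-up at \emph{every} point, up to and including the first dimension in which singularities occur (corollary~\ref{cor:minimizers}).

\begin{rem}
Close to the free boundary, our unknown is a partial hodograph variable in the spirit of Kinderlehrer and Nirenberg~\cite{KN1977}. Relative to the flat solution, it is the \emph{domain variation} used in~\cite{DR2012,DSS2014}. The final summation over scales is Simon's argument. We say nothing about cones with non-isolated singularities, nor about the existence of singular minimizing cones.
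\end{rem}

The paper is organized as follows. Section~\ref{sec:framework} fixes the class of solutions and recalls the known results that we use. In Section~\ref{sec:analyticity}, we compute the conjugated energy and derive the gradient inequality. In Section~\ref{sec:near}, we represent the solutions which are close to a cone and estimate their radial derivative. Uniqueness is proved in Section~\ref{sec:uniqueness}. Appendix~\ref{sec:schauder} contains the Schauder estimate for the singular weight.

\section{Variational Framework}
\label{sec:framework}

Let $n\ge3$, $s\in(0,1)$ and $a:=1-2s$. We write $X=(x,z)\in\RR^{n}\times[0,\infty)$ and $B_{R}^{+}:=\set{\abs{X}<R,\ z\ge0}$. The \emph{free boundary} $\Gamma(U)$ is the boundary in $\RR^{n}$ of $\set{U(\cdot,0)>0}$. The flat solution is
\begin{equation}\label{eq:P}
  P(t,z) := \Big(\frac{t+\rho}{2}\Big)^{s}, \qquad \rho := \sqrt{t^{2}+z^{2}}, \qquad \partial_{t}P = \frac{s}{\rho}\,P .
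\end{equation}
Near $\set{z=0,\ t<0}$, it is $z^{2s}$ times a smooth positive function. Multiplying $U$ by a constant changes $\Lambda$, and we fix $\Lambda$ so that $P(x_{n},z)$ is a critical point of $J$.

\begin{defn}\label{def:solution}
Let $0<R\le\infty$. A function $U\ge0$ of locally finite energy on $B_{R}^{+}$ is a \emph{solution}, with constant $K$, if the following conditions hold.
\begin{enumerate}
  \item Extended evenly in $z$, it is a viscosity solution, in the sense of~\cite{DSS2014}, of
  \begin{equation*}
    \dive(\abs{z}^{a}\nabla U)=0 \ \text{ off } \set{z=0,\ U=0}, \qquad \lim_{t\to0^{+}}\frac{U(x+t\nu,0)}{t^{s}}=1 \ \text{ on } \Gamma(U),
  \end{equation*}
  where $\nu$ is the inner normal.
  \item It is \emph{stationary}: the first variation of $J$ along $((1+\eps c)U)\circ(\id+\eps Y)^{-1}$ vanishes, for every function $c$ and every vector field $Y$ tangent to $\set{z=0}$, both of class $C^{1}$ with compact support.
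  \item $[U]_{C^{s}}\le K$, and $\sup_{\abs{x-x_{0}}<r}U(x,0)\ge r^{s}/K$ for $x_{0}\in\Gamma(U)$ and $r<R-\abs{x_{0}}$.
\end{enumerate}
A \emph{regular cone} is an $s$-homogeneous solution $U_{0}$ on the half-space such that $\Omega:=\set{U_{0}(\cdot,0)>0}\cap\Sph$ is an open set of class $C^{1}$ with non-empty boundary.
\end{defn}

The constant $K$ is invariant under $U\mapsto U_{r}$. A local minimizer of $J$ is a solution in every smaller ball \cite{CRS2010,DS2015,EKPSS2021}.

\begin{expl}
The function $P(x_{n},z)$ is a regular cone. Non-flat examples are the axially symmetric cones whose stability is studied in~\cite{FR2024}.
\end{expl}

We shall often use the following facts (see~\cite{STV2021} for instance). Let $b>-1$. A solution of $\dive(z^{b}\nabla v)=0$ with the \emph{conormal condition} $z^{b}v_{z}=0$ on $\set{z=0}$ is smooth up to $\set{z=0}$, where $v_{z}=0$. Its $C^{m}$ norms are locally controlled by its weighted $L^{2}$ norm. If $b=a$ and $v$ vanishes on $\set{z=0}$ instead, then $v/z^{2s}$ is a conormal solution for $b=2-a$. In particular $v/z^{2s}$ is smooth, and it is positive up to $\set{z=0}$ when $v>0$ in $\set{z>0}$.

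The next statement is the flatness theorem of~\cite{DSS2014}, in the form given by the iteration of their improvement of flatness.

\begin{thm}[De Silva--Savin--Sire]\label{thm:flatness}
There exist $\gamma=\gamma(n,s)\in(0,1)$ and, for each $K$, positive constants $\eps_{0},r_{0},C$ with the following property. Let $U$ be a solution in $B_{1}^{+}$ with constant $K$, such that $U(x,0)=0$ for $x_{n}\le-\eps_{0}$ and $U(x,0)>0$ for $x_{n}\ge\eps_{0}$. Then $\Gamma(U)\cap B_{1/2}$ is a graph of $C^{1,\gamma}$ norm at most $C$. At each of its points $X_{0}$, with inner normal $\nu$, we have
\begin{equation}\label{eq:trap}
  P(x\cdot\nu-Cr^{1+\gamma},z)\le U(X_{0}+X)\le P(x\cdot\nu+Cr^{1+\gamma},z)
\end{equation}
for $\abs{X}\le r\le r_{0}$.
\end{thm}

We now pass to cylindrical coordinates. Let $S$ be the closed upper unit half-sphere. We write its points as $\theta=(p\cos\ell,\sin\ell)$, where $p\in\Sph$ and $\ell$ is the latitude. We set
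\begin{equation*}
  U(e^{\tau}\theta)=e^{s\tau}u(\tau,\theta), \qquad d\mu := m(\ell)\,d\ell\,dp, \qquad m(\ell):=\sin^{a}\ell\,\cos^{n-1}\ell .
\end{equation*}
Dilations act on $u$ by translations in $\tau$.

\begin{lem}\label{lem:expansion}
Suppose that~\eqref{eq:trap} holds at a point $X_{0}\neq0$. Choose smooth coordinates $Y$ on $\RR\times\Sph$ centred at this point. Let $\bn$ be the unit inner conormal of the free boundary there, for the product metric. Then, for every $R>1$ and $m\ge0$, we have as $r\to0$
\begin{equation}\label{eq:expansion}
  r^{-s}u(rY,r\ell)=P(\bn(Y),\ell)\,\big(1+O(r^{\gamma})\big),
\end{equation}
where the error is measured in $C^{m}$ on the set $\set{\abs{(Y,\ell)}\le R,\ \bn(Y)^{2}+\ell^{2}\ge R^{-2}}$.
\end{lem}

\begin{proof}
Consider $r^{-s}U(X_{0}+rX)$ and $P(x\cdot\nu,z)$ on a compact set which avoids the free boundary of the latter. By~\eqref{eq:trap}, for small $r$ they have the same zero set there, and their difference is $O(r^{\gamma})$. This difference solves the linear equation with either the conormal or the Dirichlet condition. It is thus $O(r^{\gamma})$ in $C^{m}$, after division by $z^{2s}$ in the second case. This is~\eqref{eq:expansion} in Cartesian coordinates. Since $z=e^{\tau}\sin\ell$, the change of coordinates only adds relative errors $O(r)$.
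\end{proof}

Estimates of this kind give H\"older regularity up to the free boundary. Let $\Gamma$ be a $C^{1}$ submanifold of the boundary, or the boundary itself. For $X_{0}\in\Gamma$, define the \emph{Whitney set}
\begin{equation*}
  \cW_{r}(X_{0}):=\set{X;\; \abs{X-X_{0}}\le4r,\ \dist(X,\Gamma)\ge r/4}.
\end{equation*}

\begin{lem}\label{lem:whitney}
Let $0<\alpha<1$. Suppose that for each $X_{0}\in\Gamma$ there is a constant $c(X_{0})$ such that $\abs{f-c(X_{0})}\le Cr^{\alpha}$ and $[f]_{C^{\alpha}}\le C$ on $\cW_{r}(X_{0})$, for all small $r$. Then $f$ extends to a $C^{\alpha}$ function near $\Gamma$, with a corresponding bound.
\end{lem}

\begin{proof}
If $\abs{X_{0}-X_{1}}=r$, the sets $\cW_{r}(X_{0})$ and $\cW_{r}(X_{1})$ meet, so $c$ is of class $C^{\alpha}$. Two points off $\Gamma$ either lie in a common Whitney set, or their distances to $\Gamma$ are at most a fixed multiple of their mutual distance. In the second case, we compare the values of $f$ with those of $c$.
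\end{proof}

Finally, let $\lambda:=s(n-s)$ and let $\norm{\cdot}$ be the norm of $L^{2}(\mu)$. The \emph{spherical energy} is
\begin{equation*}
  \cF(v):=\int_{S}\big(\abs{\nabla v}^{2}-\lambda v^{2}\big)\,d\mu+\Lambda\abs{\set{p;\; v(p,0)>0}} .
\end{equation*}
An integration by parts in $\tau$ shows that the \emph{Weiss energy} can be written as
\begin{equation}\label{eq:W}
  W(\tau):=e^{-n\tau}J(U;B^{+}_{e^{\tau}})-s\norm{u(\tau)}^{2}
  =e^{-n\tau}\int_{-\infty}^{\tau}e^{n\sigma}\big(\cF(u)+\norm{u_{\sigma}}^{2}\big)\,d\sigma .
\end{equation}
For variations with compact support, $J$ may therefore be replaced by the last integral. We recall the proof of the monotonicity formula \cite{Wei1999,All2012}, since we need it for stationary solutions.

\begin{lem}\label{lem:weiss}
For a solution, and for almost every $\tau$, we have
\begin{equation}\label{eq:weiss}
  nW=\cF(u)-\norm{u_{\tau}}^{2}, \qquad W'=2\norm{u_{\tau}}^{2}.
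\end{equation}
\end{lem}

\begin{proof}
The reparametrizations $\tau\mapsto\tau+\eps\eta(\tau)$ of $u$ are variations allowed in definition~\ref{def:solution}. They give, in the sense of distributions,
\begin{equation*}
  \Big(e^{n\tau}\big(\cF(u)-\norm{u_{\tau}}^{2}\big)\Big)'=ne^{n\tau}\big(\cF(u)+\norm{u_{\tau}}^{2}\big)=n\,(e^{n\tau}W)' .
\end{equation*}
The function in the first bracket is integrable near $-\infty$, and $e^{n\tau}W\to0$ there. This proves the first identity. The second follows by differentiating~\eqref{eq:W}.
\end{proof}

\section{Analyticity of the conjugated energy}
\label{sec:analyticity}

From now on, $U_{0}$ is a fixed regular cone, $\varphi$ is its restriction to $S$, and $\Sigma:=\partial\Omega$. By theorem~\ref{thm:flatness}, $\Sigma$ is of class $C^{1,\gamma}$ and lemma~\ref{lem:expansion} applies to $\varphi$ uniformly along $\Sigma$.

We first choose coordinates on $\Sph$ near $\Sigma$. Take a polynomial vector field on $\Sph$ which points strictly out of $\Omega$ along $\Sigma$, and a smooth hypersurface $\Sigma'$ which is $C^{1}$-close to $\Sigma$. The flow of the field, starting from $\Sigma'$, parametrizes a neighbourhood of $\Sigma$ by $y\in\Sigma'$ and a time $\sigma$. If $dp=\mathcal{J}(y,\sigma)\,dy\,d\sigma$, we set $t:=\int_{0}^{\sigma}\mathcal{J}$. In the coordinates $(y,t)$,
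\begin{itemize}
  \item the volume form is $dp=dy\,dt$;
  \item the coefficients of the metric are smooth and extend holomorphically in $t$;
  \item $\Sigma$ is a graph $t=w_{0}(y)$, and $\partial_{t}$ points out of $\Omega$.
\end{itemize}

By~\eqref{eq:P} and~\eqref{eq:expansion}, $\partial_{t}\log\varphi$ tends to $-\infty$ as $\theta$ approaches $\Sigma$. We can thus fix a smooth function $\chi:S\to[0,1]$, equal to $1$ near $\Sigma$ and supported in the domain of the coordinates $(y,t,\ell)$, such that $\partial_{t}\log\varphi\le-2$ on a neighbourhood of $\supp\chi$. We define
\begin{equation*}
  \psi:=(1-\chi)\varphi-\chi\varphi_{t}, \qquad d\omega:=\psi^{2}\,d\mu .
\end{equation*}
The quotient $\psi/\varphi$ is smooth on $S\setminus\Sigma$ and is at least $1$. The model for $\omega$ near $\Sigma$ is the locally integrable weight
\begin{equation}\label{eq:model}
  \omega_{0}:=z^{a}(\partial_{t}P)^{2}=s^{2}\,\frac{b(\vartheta)}{\rho}, \qquad b(\vartheta):=\sin^{a}\vartheta\,\cos^{4s}(\vartheta/2),
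\end{equation}
where $(t,z)=(\rho\cos\vartheta,\rho\sin\vartheta)$. We write $d_{p}$ for the differential in the variable $p$.

\begin{lem}\label{lem:weight}
\begin{enumerate}
  \item The quotient $\varphi/\psi$ is of class $C^{\gamma}$ on $S$, and $d_{p}\varphi/\psi$ is of class $C^{\gamma}$ on a neighbourhood of $\supp\chi$.
  \item Away from $\Sigma$, the density of $\omega$ is smooth and positive, up to a factor $\ell^{a}$ near $\Omega$ and $\ell^{2-a}$ near the rest of the equator.
  \item Around each point of $\Sigma$, there are $C^{1,\gamma}$ coordinates $X=(y',t',z)$, with $z=\ell$ and $\Sigma=\set{t'=z=0}$, in which the metric is Euclidean at the origin and
  \begin{equation*}
    d\omega=(c+E)\,\omega_{0}(t',z)\,dX, \qquad \abs{E}\le C\abs{X}^{\gamma}, \qquad [E]_{C^{\gamma}(\cW_{r}(0))}\le C .
  \end{equation*}
  The constants $c$, $1/c$ and $C$ are bounded uniformly along $\Sigma$.
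\end{enumerate}
\end{lem}

\begin{proof}
Near $\Sigma$, we have $\psi=-\varphi_{t}$. By~\eqref{eq:P} and~\eqref{eq:expansion}, on a Whitney set rescaled to unit size,
\begin{equation*}
  r\,d_{p}\log\varphi=\frac{s\,\bn}{\sqrt{\bn(Y)^{2}+\ell^{2}}}+O(r^{\gamma}) \quad\text{in } C^{1}.
\end{equation*}
Hence $\varphi/\psi=O(r)$ and $d_{p}\varphi/\psi=-\bn/\bn(\partial_{t})+O(r^{\gamma})$ in the same norm, and (1) follows from lemma~\ref{lem:whitney}. Assertion (2) follows from the boundary regularity recalled in Section~\ref{sec:framework}, because $a+4s=2-a$.

For (3), take smooth coordinates $(y',t'')$ on $\Sph$, orthonormal at the given point, in which $\Omega=\set{t''>w(y')}$ with $w(0)=0$ and $dw(0)=0$. Set $t':=t''-w(y')$. Let $X=(Y,z)$ be at distance $\rho$ from $\Sigma$, with nearest point $Y_{1}$ and conormal $\bn_{1}$ there. The expansion at $Y_{1}$ gives
\begin{equation*}
  \psi(X)=\abs{\bn_{1}(\partial_{t})}\,(\partial_{t}P)\big(\bn_{1}(Y-Y_{1}),z\big)\,\big(1+O(\rho^{\gamma})\big).
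\end{equation*}
Now $\bn_{1}(Y-Y_{1})=t'+O(\abs{X}^{\gamma}\rho)$ and $\abs{\partial_{t}\log\partial_{t}P}\le C/\rho$. Since $\bn_{1}$ is a $C^{\gamma}$ function of $Y_{1}$, we get the pointwise bound on $E$. On $\cW_{r}(0)$, we use the expansion at the origin and the bound $\abs{dw}\le Cr^{\gamma}$. They show that $E=O(r^{\gamma})$ in the rescaled $C^{1}$ norm.
\end{proof}

We can now parametrize the functions close to $\varphi$. For $h$ small in $C^{1}(S)$, let
\begin{equation*}
  k:=\chi h, \qquad g:=(1-\chi)h, \qquad \Psi_{h}(y,t,\ell):=(y,t+k,\ell).
\end{equation*}
Extended by the identity, $\Psi_{h}$ is a $C^{1}$ diffeomorphism of $S$. We set
\begin{equation}\label{eq:chart}
  u_{h}:=\big((1+g)\varphi\big)\circ\Psi_{h}^{-1}.
\end{equation}
The formal derivative of $h\mapsto u_{h}$ at $0$ is $h\mapsto\psi h$, which does not take its values in the energy space. Nevertheless, the energy of $u_{h}$ is analytic in $h$.

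A function $\mathbf{A}(\theta,h,\xi)$, defined for $\theta\in S$ and small $(h,\xi)\in\RR\times T_{\theta}^{*}S$, will be called \emph{admissible} if, in local trivializations, it is a power series in $(h,\xi)$ with coefficients in $C^{\gamma}$, which converges normally in that Banach algebra near $0$.

\begin{thm}[Analyticity Theorem]\label{thm:analyticity}
There are admissible functions $\bL$ and $\bB$ such that, for $h$ small in $C^{1}(S)$,
\begin{equation}\label{eq:conjugated}
  \cF(u_{h})=\cF(\varphi)+\int_{S}\bL(\theta,h,dh)\,d\omega ,
\end{equation}
and such that, if $h$ is a $C^{1}$ function of $(\tau,\theta)$,
\begin{equation}\label{eq:kinetic}
  \norm{\partial_{\tau}u_{h}}^{2}=\int_{S}\bB(\theta,h,dh)\,h_{\tau}^{2}\,d\omega .
\end{equation}
Here $dh$ is the differential on $S$. The series $\bL$ has no constant or linear term, and
\begin{equation}\label{eq:principal}
  \bL(\theta,0,\xi)=\frac{\abs{\xi}^{2}}{1+\chi\,\xi(\partial_{t})}, \qquad \bB(\theta,0,0)=1 .
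\end{equation}
\end{thm}

\begin{proof}
(a) Let $j:=1+k_{t}$ and $q:=(1+g)^{2}$. Since $dp=dy\,dt$ and $\Psi_{h}$ preserves $\ell$, the Jacobian of $\Psi_{h}$ with respect to $\mu$ is $j$. For each variable $i$ among $y,t,\ell,\tau$, the chain rule gives
\begin{equation*}
  (\partial_{i}u_{h})\circ\Psi_{h}=(1+g)\varphi_{i}+\frac{N_{i}}{j}, \qquad
  N_{i}:=\varphi\,(g_{i}+k_{t}g_{i}-g_{t}k_{i})-(1+g)\varphi_{t}k_{i}.
\end{equation*}
By lemma~\ref{lem:weight}, the one-form $N/\psi$ on $S$ is an admissible function of $(h,dh)$. At a point where $h=0$, it equals $dh$. Moreover $\varphi_{\tau}=0$ and
\begin{equation*}
  N_{\tau}=h_{\tau}\big(\varphi(1-\chi)j-\varphi\chi g_{t}-(1+g)\chi\varphi_{t}\big).
\end{equation*}
This proves~\eqref{eq:kinetic} with $\bB=N_{\tau}^{2}/(j\psi^{2}h_{\tau}^{2})$, and $\bB(\theta,0,0)=1$.

(b) Denote by $\langle\cdot,\cdot\rangle_{\Psi}$ the scalar product of covectors, with the coefficients of the metric evaluated at $\Psi_{h}(\theta)$. These coefficients are admissible, being analytic in $t$. The stationarity of $U_{0}$ under multiplicative variations gives
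\begin{equation*}
  \int_{S}D_{0}\,d\mu=0, \qquad D_{0}:=q\big(\abs{d\varphi}^{2}-\lambda\varphi^{2}\big)+\varphi\langle d\varphi,dq\rangle .
\end{equation*}
With $q=1$, this shows that $\cF(\varphi)=\Lambda\abs{\Omega}$. Changing variables, we obtain
\begin{equation}\label{eq:split}
  \cF(u_{h})=\cF(\varphi)+\Lambda\int_{\Omega}k_{t}\,dp+\int_{S}\frac{\abs{N}_{\Psi}^{2}}{j}\,d\mu+\int_{S}D\,d\mu ,
\end{equation}
where
\begin{equation*}
  D:=jq\big(\abs{d\varphi}_{\Psi}^{2}-\lambda\varphi^{2}\big)+2(1+g)\langle d\varphi,N\rangle_{\Psi}-D_{0}.
\end{equation*}
We have
\begin{equation*}
  2(1+g)N=\varphi\,(dq+k_{t}\,dq-q_{t}\,dk)-2q\varphi_{t}\,dk ,
\end{equation*}
so $D$ is supported in $\supp\chi$. The metric of $S$ is $d\ell^{2}+\cos^{2}\ell\,g_{\Sph}$. Hence $D=D_{\mathrm{hor}}+D_{\mathrm{ver}}$, where
\begin{equation*}
  D_{\mathrm{ver}}=q\big(\varphi_{\ell}^{2}k_{t}-2\varphi_{\ell}\varphi_{t}k_{\ell}\big)+\varphi\varphi_{\ell}\big(k_{t}q_{\ell}-k_{\ell}q_{t}\big),
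\end{equation*}
and $D_{\mathrm{hor}}$ is a quadratic form in $(\varphi,d_{p}\varphi)$ with admissible coefficients. By lemma~\ref{lem:weight}, $D_{\mathrm{hor}}/\psi^{2}$ is admissible. At a point where $h=0$, we have $k_{t}\,dq-q_{t}\,dk=0$, so that $D_{\mathrm{hor}}$ is linear in $dh$ there.

(c) The term $D_{\mathrm{ver}}$ is the singular one, because $\varphi_{\ell}/\psi$ is unbounded along the zero set of $\varphi$ and has no limit at $\Sigma$. Let $\tilde{q}:=q-1$ and $f:=\varphi\tilde{q}$. Both vanish near $\Sigma$, and
\begin{equation*}
  D_{\mathrm{ver}}=\big(\varphi_{\ell}^{2}k_{t}-2\varphi_{\ell}\varphi_{t}k_{\ell}\big)+\varphi_{\ell}\big(k_{t}f_{\ell}-k_{\ell}f_{t}\big)-\tilde{q}\,\varphi_{\ell}\varphi_{t}k_{\ell}.
\end{equation*}
The first bracket is integrable and \emph{linear} in $h$. For the second, suppose first that $h$ is smooth, and write
\begin{equation*}
  k_{t}f_{\ell}-k_{\ell}f_{t}=(k_{t}f)_{\ell}-(k_{\ell}f)_{t}.
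\end{equation*}
The equation for $\varphi$ reads
\begin{equation*}
  (m\varphi_{\ell})_{\ell}=-mR, \qquad R:=\frac{\Delta_{p}\varphi}{\cos^{2}\ell}+\lambda\varphi .
\end{equation*}
We integrate by parts in $\ell$ and in $t$. There is no boundary term at $\ell=0$: on $\Omega$ we have $m\varphi_{\ell}\to0$, and on the rest of the equator $m\varphi_{\ell}$ is locally bounded and $f\to0$. The last two terms of $D_{\mathrm{ver}}$ therefore contribute
\begin{equation}\label{eq:vertical}
  \int_{S}\tilde{q}\,\varphi^{2}\Big(\frac{R}{\varphi}\,k_{t}+(\log\varphi)_{\ell t}\,k_{\ell}\Big)\,d\mu .
\end{equation}
By density, this holds for $h\in C^{1}$. Away from $\Sigma$, the function $\varphi$ is smooth and positive up to a possible factor $\ell^{2s}$. Hence $R/\varphi$ and $(\log\varphi)_{\ell t}$ are smooth on $\supp\chi\setminus\Sigma$. The integrand in~\eqref{eq:vertical} is thus $\psi^{2}$ times an admissible function, which vanishes where $h=0$.

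(d) We have shown that $\cF(u_{h})-\cF(\varphi)$ is the sum of a linear form in $h$ and of the $\omega$-integral of an admissible function without constant term. Move the linear terms of this function into the linear form, and call the remaining series $\bL$. It satisfies~\eqref{eq:principal} by (a), (b) and (c). Let $\mathcal{L}_{1}$ be the resulting linear form. The family $u_{\eps\eta(\tau)h}$, with $\eta\in C_{c}^{\infty}(\RR)$, is a variation of $U_{0}$ of the type considered in definition~\ref{def:solution}. By~\eqref{eq:W} and~\eqref{eq:kinetic}, its first variation is $\mathcal{L}_{1}(h)\int e^{n\tau}\eta\,d\tau$. Hence $\mathcal{L}_{1}=0$, which proves~\eqref{eq:conjugated}.
\end{proof}

We fix an exponent $0<\alpha<\min(\gamma,\alpha_{0})$, where $\alpha_{0}$ is given by proposition~\ref{prop:schauder}. Let $\cX:=C^{1,\alpha}(S)$, and let $\cY$ be the Banach space of linear forms
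\begin{equation*}
  \zeta\mapsto\int_{S}(F\cdot\nabla\zeta+f\zeta)\,d\omega, \qquad F\in C^{\alpha},\ f\in L^{\infty},
\end{equation*}
with the quotient norm $\inf(\norm{F}_{C^{\alpha}}+\norm{f}_{L^{\infty}})$. The scalar product of $L^{2}(\omega)$ gives embeddings $\cX\subset\cY\subset\cX^{*}$. We set
\begin{equation*}
  \cE(h):=\int_{S}\bL(\theta,h,dh)\,d\omega, \qquad \cM(h):=\cE'(h).
\end{equation*}

We shall use the abstract form of Simon's inequality given by Feehan and Maridakis~\cite[Theorem 2]{FM2020}. Let $\cX\subset\cY\subset\cX^{*}$ be continuous embeddings of Banach spaces, such that the induced bilinear form on $\cX$ is definite. Let $\cE$ be a $C^{2}$ function near $0\in\cX$, whose differential is given by an analytic map $\cM$ into $\cY$. If $\cM(0)=0$ and $\cM'(0)$ is Fredholm of index zero, then $\abs{\cE(h)-\cE(0)}^{\kappa}\le C\norm{\cM(h)}_{\cY}$ near $0$, for some $\kappa\in[1/2,1)$.

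\begin{cor}\label{cor:LS}
There exist $\kappa\in(1/2,1)$ and $C>0$ such that, for $h$ small in $\cX$,
\begin{equation*}
  \abs{\cF(u_{h})-\cF(\varphi)}^{\kappa}\le C\norm{\cM(h)}_{\cY}.
\end{equation*}
\end{cor}

\begin{proof}
The form $\cM(h)$ is given by $F=\bL_{\xi}$ and $f=\bL_{h}$. Since $C^{\alpha}$ is a Banach algebra, $\cM$ is analytic from a neighbourhood of $0$ in $\cX$ to $\cY$, and $\cM(0)=0$. Define $A:\cX\to\cY$ by
\begin{equation*}
  \langle Ah,\zeta\rangle:=\int_{S}\nabla h\cdot\nabla\zeta\,d\omega+\int_{S}h\,d\omega\int_{S}\zeta\,d\omega .
\end{equation*}
By the Lax--Milgram lemma and proposition~\ref{prop:schauder}, $A$ is an isomorphism. By~\eqref{eq:principal}, the form $(\cM'(0)-2A)h$ is given by
\begin{equation*}
  F=b_{1}h, \qquad f=b_{1}\cdot\nabla h+b_{2}h-2\int_{S}h\,d\omega ,
\end{equation*}
with $b_{1},b_{2}\in C^{\gamma}$. Its norm is at most $C\norm{h}_{C^{1}}$, so $\cM'(0)-2A$ is compact. Thus $\cM'(0)$ is Fredholm of index zero, and the abstract inequality applies. We may increase $\kappa$, since $\cE$ is small near $0$.
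\end{proof}

\section{Solutions close to a regular cone}
\label{sec:near}

In this section, $U$ is a solution in $B^{+}_{e^{4}}$ with constant $K$. All constants may depend on $U_{0}$ and $K$. We show first that closeness to $\varphi$ in $L^{2}$ is enough for $u$ to be of the form~\eqref{eq:chart}.

\begin{lem}\label{lem:chart}
For each small $\eps>0$, there is $\eps'>0$ with the following property. If $\norm{u(\tau)-\varphi}\le\eps'$ for $\abs{\tau}\le3$, then there is a unique function $h$ on $[-2,2]\times S$ such that
\begin{equation*}
  u(\tau)=u_{h(\tau)}, \qquad \norm{h}_{C^{1,\alpha}([-2,2]\times S)}\le\eps .
\end{equation*}
\end{lem}

\begin{proof}
It is enough to consider a sequence of solutions $u^{i}$ such that $\norm{u^{i}(\tau)-\varphi}\to0$ uniformly for $\abs{\tau}\le3$, and to construct $h^{i}$ for large $i$, with $h^{i}\to0$ in $C^{1,\alpha}$. By the $C^{s}$ bound, $u^{i}\to\varphi$ uniformly. We work in $\abs{\tau}\le5/2$.

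(a) Let $B$ be a closed ball of $\RR^{n}$ contained in the interior of the zero set of $U_{0}(\cdot,0)$. By non-degeneracy, $B$ does not meet $\Gamma(U^{i})$ for large $i$. If $U^{i}$ were positive on $B$ for infinitely many $i$, then $U_{0}$ would satisfy the conormal condition on $B$. This is impossible, since $U_{0}/z^{2s}$ is positive there. Hence $U^{i}=0$ on $B$ for large $i$. Also $U^{i}>0$ on any given compact subset of $\set{U_{0}>0}$, for large $i$.

Since $\Gamma(U_{0})$ is of class $C^{1}$, theorem~\ref{thm:flatness} applies to $U^{i}$ at a small fixed scale. So the free boundary of $u^{i}$ is a graph $t=w^{i}(\tau,y)$, where $w^{i}$ is bounded in $C^{1,\gamma}$ and tends to $w_{0}$ in $C^{1}$. The expansion~\eqref{eq:expansion} holds for $u^{i}$ with uniform constants. Moreover $u^{i}/\varphi\to1$ smoothly on compact sets which avoid $\RR\times\Sigma$. These last two facts show that $\partial_{t}\log u^{i}\le-1$ on a fixed neighbourhood of $\supp\chi$, for large $i$.

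(b) For a small constant $\sigma$ and for $\ell>0$, set
\begin{equation*}
  G^{i}(\sigma,\tau,\theta):=\log u^{i}(\tau,\Psi_{\sigma}\theta)-\log\big(1+\sigma(1-\chi(\theta))\big)-\log\varphi(\theta).
\end{equation*}
The identity $u^{i}(\tau)=u_{h(\tau)}$ means that $G^{i}(h(\tau,\theta),\tau,\theta)=0$. By (a), we have $\partial_{\sigma}G^{i}\le-1/2$, which proves uniqueness. On a compact set which avoids $\RR\times\Sigma$, and for $\sigma$ small enough, the $G^{i}$ are smooth up to $\ell=0$. They converge smoothly to a function which vanishes at $\sigma=0$. The implicit function theorem defines $h^{i}$ on such a set, and $h^{i}\to0$ smoothly there.

(c) It remains to solve the equation near $\RR\times\Sigma$, where $\chi=1$. Fix a point $Z=(\tau_{0},y_{0},w_{0}(y_{0}))$ and let $Z':=(\tau_{0},y_{0},w^{i}(\tau_{0},y_{0}))$. Let $\bn$ and $\bn'$ be the conormals of the two free boundaries at $Z$ and $Z'$. At the point $(Z+rY,r\ell)$ of $\cW_{r}(Z)$, we look for $h^{i}$ in the form
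\begin{equation*}
  h^{i}=w^{i}(\tau_{0},y_{0})-w_{0}(y_{0})+r\,\hat{h}(Y,\ell).
\end{equation*}
By~\eqref{eq:expansion}, applied at $Z$ and at $Z'$, the equation becomes
\begin{equation*}
  \log P\big(\bn'(Y)+\hat{h}\,\bn'(\partial_{t}),\ell\big)-\log P\big(\bn(Y),\ell\big)=O(r^{\gamma}).
\end{equation*}
The right hand side is a function of $(\hat{h},Y,\ell)$, and is $O(r^{\gamma})$ in $C^{2}$. Without it, the equation has the \emph{linear} solution
\begin{equation*}
  \hat{h}_{0}(Y)=\frac{\bn(Y)-\bn'(Y)}{\bn'(\partial_{t})}.
\end{equation*}
Near this solution, the left hand side is smooth up to $\ell=0$, because the factors $\ell^{2s}$ cancel. By~\eqref{eq:P}, its derivative in $\hat{h}$ is bounded away from zero. Hence there is $r_{1}>0$, independent of $i$, such that for $r\le r_{1}$ the equation has a solution $\hat{h}=\hat{h}_{0}+O(r^{\gamma})$ in $C^{2}$. By uniqueness, all these local solutions agree with each other and with those of (b).

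On $\cW_{r}(Z)$, we have obtained $\abs{dh^{i}-d\hat{h}_{0}}\le Cr^{\gamma}$ and $\abs{\nabla^{2}h^{i}}\le Cr^{\gamma-1}$. By lemma~\ref{lem:whitney}, the $h^{i}$ are bounded in $C^{1,\gamma}([-2,2]\times S)$. They tend to $0$ off $\RR\times\Sigma$, and therefore in $C^{1,\alpha}$.
\end{proof}

For such an $h$ and for $\zeta\in C^{1}$ with compact support in $(-2,2)\times S$, we have
\begin{equation*}
  u_{h+\sigma\zeta}=\big((1+\sigma c)u\big)\circ\Theta_{\sigma}^{-1}, \qquad c=\frac{(1-\chi)\zeta}{1+g}\circ\Psi_{h}^{-1}, \qquad \Theta_{\sigma}=\Psi_{h+\sigma\zeta}\circ\Psi_{h}^{-1}.
\end{equation*}
Both $c$ and $\Theta_{\sigma}$ are of class $C^{1}$, so the first variation of $J$ along this family vanishes. By theorem~\ref{thm:analyticity}, $h$ is then a critical point of
\begin{equation}\label{eq:action}
  \iint e^{n\tau}\big(\bL(\theta,h,dh)+\bB(\theta,h,dh)\,h_{\tau}^{2}\big)\,d\omega\,d\tau ,
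\end{equation}
with no constraint at $\ell=0$ or at $\Sigma$. The Euler--Lagrange equation of~\eqref{eq:action} is invariant under translations in $\tau$. As in \cite{EM1970,EK2014}, this gives a derivative in the direction of the group at no cost. Let
\begin{equation*}
  \delta:=\big(W(2)-W(-2)\big)^{1/2}.
\end{equation*}

\begin{lem}[No loss in the radial direction]\label{lem:noloss}
If $\eps$ is small enough in lemma~\ref{lem:chart}, then
\begin{equation*}
  \norm{h_{\tau}}_{C^{1,\alpha}([-1,1]\times S)}\le C\delta .
\end{equation*}
\end{lem}

\begin{proof}
Let $v:=(h(\cdot+\sigma)-h)/\sigma$, where $0<\sigma<1/2$. It belongs to $C^{1,\alpha}([-3/2,3/2]\times S)$. Subtract the equations for $h(\cdot+\sigma)$ and for $h$, and absorb the factor $e^{n\tau}$ in the test function. With $\nabla$ denoting the gradient in $(\tau,\theta)$, we get
\begin{equation*}
  \iint\big((A\nabla v+b_{1}v)\cdot\nabla\zeta+(b_{2}\cdot\nabla v+b_{3}v)\zeta\big)\,d\omega\,d\tau=0 .
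\end{equation*}
The coefficients $b_{i}$ are bounded in $C^{\alpha}$, and $\norm{A-2I}_{C^{\alpha}}\le C\eps$ by~\eqref{eq:principal}.

Let $[-1,1]\subset I'\subset I\subset[-3/2,3/2]$ be concentric intervals whose lengths differ by $d$. Let $\eta(\tau)$ be a cut-off function supported in $I$ and equal to $1$ on $I'$. Then $2\eta v$ satisfies the equation of proposition~\ref{prop:schauder}, with
\begin{align*}
  F & =(2I-A)\nabla(\eta v)+vA\nabla\eta-\eta b_{1}v, \\
  f & =-(A\nabla v+b_{1}v)\cdot\nabla\eta-\eta\,(b_{2}\cdot\nabla v+b_{3}v).
\end{align*}
For small $\eps$, the first term of $F$ is absorbed, and we find
\begin{equation*}
  \norm{v}_{C^{1,\alpha}(I'\times S)}\le Cd^{-2}\norm{v}_{C^{1}(I\times S)}.
\end{equation*}
The measure of a ball for $d\tau\,d\omega$ is bounded below by a fixed power of its radius. Hence there is an $M$ such that, for all small $\varrho>0$,
\begin{equation*}
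  \norm{v}_{C^{1}(I\times S)}\le\varrho\norm{v}_{C^{1,\alpha}(I\times S)}+C\varrho^{-M}\norm{v}_{L^{2}(d\tau\,d\omega)}.
\end{equation*}
We choose $\varrho$ to be a small multiple of $d^{2}$ and iterate over nested intervals in the usual way. This gives
\begin{equation*}
  \norm{v}_{C^{1,\alpha}([-1,1]\times S)}^{2}\le C\int_{-2}^{2}\int_{S}h_{\tau}^{2}\,d\omega\,d\tau\le C\delta^{2},
\end{equation*}
where the last inequality follows from~\eqref{eq:kinetic} and~\eqref{eq:weiss}. We conclude by letting $\sigma\to0$.
\end{proof}

Let $W_{0}:=\cF(\varphi)/n$ be the Weiss energy of the cone.

\begin{prop}\label{prop:decay}
There exist $\eps_{1},C>0$ such that, if $\norm{u(\tau)-\varphi}\le\eps_{1}$ for $\abs{\tau}\le3$, then lemmas~\ref{lem:chart} and~\ref{lem:noloss} apply, $\delta\le1$, and
\begin{equation*}
  \abs{W(0)-W_{0}}\le C\delta^{1/\kappa}.
\end{equation*}
\end{prop}

\begin{proof}
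By~\eqref{eq:weiss} and theorem~\ref{thm:analyticity}, we have $\delta\le C\eps$ and
\begin{equation}\label{eq:W-chart}
  n\big(W(\tau)-W_{0}\big)=\cE(h(\tau))-\int_{S}\bB h_{\tau}^{2}\,d\omega .
\end{equation}
This holds for every $\abs{\tau}\le2$, since both sides are continuous. By lemma~\ref{lem:noloss}, $\bB h_{\tau}$ is continuously differentiable in $\tau$ on $[-1,1]$. Testing the Euler--Lagrange equation of~\eqref{eq:action} with $\eta(\tau)\zeta(\theta)$, we obtain for $\abs{\tau}<1$
\begin{equation*}
  \langle\cM(h(\tau)),\zeta\rangle=\int_{S}\Big(\big(2e^{-n\tau}\partial_{\tau}(e^{n\tau}\bB h_{\tau})-\bB_{h}h_{\tau}^{2}\big)\zeta-h_{\tau}^{2}\,\bB_{\xi}\cdot\nabla\zeta\Big)\,d\omega .
\end{equation*}
Therefore $\norm{\cM(h(0))}_{\cY}\le C\delta$. Corollary~\ref{cor:LS} and~\eqref{eq:W-chart} now give $\abs{W(0)-W_{0}}\le C\delta^{1/\kappa}+C\delta^{2}$, and $1/\kappa<2$.
\end{proof}

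\begin{rem}
If $U$ is itself homogeneous, then $\delta=0$. Thus all the cones with constant $K$ which are close enough to a regular cone have the same Weiss energy.
\end{rem}

\section{Uniqueness of blow-ups and blow-downs}
\label{sec:uniqueness}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $n\ge3$, $s\in(0,1)$, and let $U_{0}$ be a regular cone. There exists $\beta>0$, depending only on $U_{0}$, with the following properties.
\begin{enumerate}
  \item Let $U$ be a solution in $B_{1}^{+}$ such that $U_{r_{i}}\to U_{0}$ locally uniformly, for some sequence $r_{i}\to0$. Then $U_{r}\to U_{0}$ as $r\to0$, and
  \begin{equation*}
    \sup_{S}\abs{U_{r}-U_{0}}\le C\abs{\log r}^{-\beta}
  \end{equation*}
  for all small $r$. Moreover, there is a $C^{1}$ diffeomorphism $\Theta$ of a small ball of $\RR^{n}$, centred at the origin, which maps $\set{U_{0}(\cdot,0)>0}$ onto $\set{U(\cdot,0)>0}$ in that ball and satisfies
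  \begin{equation*}
    \abs{\Theta(x)}=\abs{x}, \qquad \abs{D\Theta(x)-I}\le C\big\vert\log\abs{x}\big\vert^{-\beta}.
  \end{equation*}
  \item Let $U$ be a solution on the whole half-space such that $U_{r_{i}}\to U_{0}$ locally uniformly, for some sequence $r_{i}\to\infty$. Then the same conclusions hold as $r\to\infty$, with $\Theta$ defined outside a large ball.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We begin with the first assertion. Let $\sigma_{i}:=\log r_{i}$. By lemma~\ref{lem:chart} and~\eqref{eq:W-chart}, applied to $U_{r_{i}}$, we have $W(\sigma_{i})\to W_{0}$. Since $W$ is non-decreasing, it follows that $W\ge W_{0}$ and that $W(\tau)\to W_{0}$ as $\tau\to-\infty$. Let $\tau_{0}$ be one of the $\sigma_{i}$, to be chosen below, and set
\begin{equation*}
  \tau_{j}:=\tau_{0}-4j, \qquad e_{j}:=W(\tau_{j}+2)-W_{0}, \qquad \delta_{j}:=(e_{j}-e_{j+1})^{1/2}.
\end{equation*}
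We call an index $j$ \emph{good} if $\norm{u(\tau)-\varphi}\le\eps_{1}$ for $\abs{\tau-\tau_{j}}\le3$. For a good index, proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:discrete}
  e_{j}\le W(\tau_{j})-W_{0}+\delta_{j}^{2}\le C\delta_{j}^{1/\kappa}.
\end{equation}
By concavity of $e\mapsto e^{1-\kappa}$, we deduce that
\begin{equation}\label{eq:telescope}
  \delta_{j}\le Ce_{j}^{-\kappa}(e_{j}-e_{j+1})\le C\big(e_{j}^{1-\kappa}-e_{j+1}^{1-\kappa}\big).
\end{equation}
When $e_{j}=0$, the inequality between the two outer terms is trivial.

(b) By~\eqref{eq:weiss}, for every $j$, good or not, we have
\begin{equation*}
  \int_{\tau_{j}-2}^{\tau_{j}+2}\norm{u_{\tau}}\,d\tau\le\sqrt{2}\,\delta_{j}\le\sqrt{2e_{0}} .
\end{equation*}
Let $j\ge1$, and suppose that $0,\dotsc,j-1$ are good. Summing~\eqref{eq:telescope}, we find for $\abs{\tau-\tau_{j}}\le3$
\begin{equation*}
  \norm{u(\tau)-\varphi}\le\norm{u(\tau_{0}+2)-\varphi}+Ce_{0}^{1-\kappa}+2\sqrt{2e_{0}} .
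\end{equation*}
Choose $\tau_{0}=\sigma_{i}$ with $i$ so large that $0$ is good and that the right hand side is less than $\eps_{1}$. By induction, every index is good.

(c) Now~\eqref{eq:discrete} gives $e_{j}-e_{j+1}\ge ce_{j}^{2\kappa}$ for all $j$. As long as $e_{j+1}>0$, it follows that $e_{j+1}^{1-2\kappa}-e_{j}^{1-2\kappa}\ge c(2\kappa-1)$. Hence $e_{j}\le Cj^{-1/(2\kappa-1)}$, and by~\eqref{eq:telescope}
\begin{equation*}
  \sum_{l\ge j}\delta_{l}\le Cj^{-\beta_{0}}, \qquad \beta_{0}:=\frac{1-\kappa}{2\kappa-1}.
\end{equation*}
Lemmas~\ref{lem:chart} and~\ref{lem:noloss} apply around every $\tau\le\tau_{0}$. By uniqueness, they define a single function $h$ on $(-\infty,\tau_{0}]\times S$, with $u(\tau)=u_{h(\tau)}$. For $\tau_{j+1}\le\tau\le\tau_{j}$, it satisfies
\begin{equation*}
  \norm{h_{\tau}(\tau)}_{\cX}\le C(\delta_{j}+\delta_{j+1}).
\end{equation*}
Since $h(\sigma_{i})\to0$ in $\cX$, an integration in $\tau$ yields
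\begin{equation*}
  \norm{h(\tau)}_{\cX}+\norm{h_{\tau}(\tau)}_{\cX}\le C\abs{\tau}^{-\beta_{0}}.
\end{equation*}
As $\varphi$ is of class $C^{s}$, formula~\eqref{eq:chart} gives $\sup_{S}\abs{u(\tau)-\varphi}\le C\abs{\tau}^{-s\beta_{0}}$. We take $\beta:=s\beta_{0}$ and
\begin{equation*}
  \Theta(e^{\tau}p):=e^{\tau}\,\Psi_{h(\tau)}(p,0), \qquad \Theta(0):=0 .
\end{equation*}
Then $\abs{D\Theta-I}\le C(\abs{h}+\abs{dh}+\abs{h_{\tau}})$, which proves the first assertion.

(d) For the second assertion, we have again $W(\sigma_{i})\to W_{0}$. This time $W\le W_{0}$, and $W(\tau)\to W_{0}$ as $\tau\to+\infty$. We set
\begin{equation*}
  \tau_{j}:=\tau_{0}+4j, \qquad e_{j}:=W_{0}-W(\tau_{j}-2).
\end{equation*}
Proposition~\ref{prop:decay} bounds the absolute value of $W-W_{0}$, so~\eqref{eq:discrete} holds with $W_{0}-W(\tau_{j})$ in its middle term. Steps (b) and (c) are unchanged, except that the direction of $\tau$ is reversed.
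\end{proof}

\begin{rem}
If corollary~\ref{cor:LS} holds with $\kappa=1/2$ for the cone $U_{0}$, then~\eqref{eq:discrete} gives $e_{j+1}\le(1-c)e_{j}$. The rate of convergence is then a power of $r$.
\end{rem}

Let $n_{*}=n_{*}(s)$ be the smallest dimension in which there is a homogeneous minimizer of $J$ with a singular free boundary, and $n_{*}=\infty$ if there is none. It is known that $n_{*}\ge3$ \cite{DS2015,EKPSS2021}. By the same papers, the blow-ups of a minimizer at a free boundary point are non-trivial homogeneous minimizers. By dimension reduction, their free boundaries are regular away from the origin when $n\le n_{*}$. They are then regular cones, and we get the following result.

\begin{cor}\label{cor:minimizers}
Let $U$ be a local minimizer of $J$ and let $x_{0}\in\Gamma(U)$. If one blow-up at $x_{0}$ has a free boundary which is regular away from the origin, then it is the only blow-up at $x_{0}$. If $3\le n\le n_{*}$, the blow-up is unique at every point of $\Gamma(U)$. In particular, this holds in $\RR^{3}$ for every $s\in(0,1)$.
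\end{cor}

\appendix

\section{A Schauder estimate for the singular weight}
\label{sec:schauder}

In this Appendix, we prove the linear estimate used in corollary~\ref{cor:LS} and lemma~\ref{lem:noloss}. On $\RR\times S$, we also write $\omega$ for the measure $d\tau\,d\omega$. The space $H^{1}(\omega)$ is the completion of the Lipschitz functions, without any boundary condition. For weights which are powers of the distance to a hyperplane, estimates of this type are known~\cite{STV2021}. The new case is the weight~\eqref{eq:model}. We treat both by Campanato's method.

\begin{prop}\label{prop:schauder}
The Poincar\'e inequality holds in $H^{1}(S,\omega)$. Moreover, there is $\alpha_{0}=\alpha_{0}(s)>0$ with the following property, for $0<\alpha<\min(\gamma,\alpha_{0})$. Let $v\in H^{1}(\omega)$ be a function on $S$, or a function on $\RR\times S$ supported in $\abs{\tau}\le2$. Suppose that
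\begin{equation*}
  \int(\nabla v-F)\cdot\nabla\zeta\,d\omega=\int f\zeta\,d\omega
\end{equation*}
for all Lipschitz functions $\zeta$ with compact support, where $F\in C^{\alpha}$ and $f\in L^{\infty}$. Then $v\in C^{1,\alpha}$ and
\begin{equation*}
  \norm{v}_{C^{1,\alpha}}\le C\big(\norm{v}_{H^{1}(\omega)}+\norm{F}_{C^{\alpha}}+\norm{f}_{L^{\infty}}\big).
\end{equation*}
\end{prop}

We consider three \emph{model weights} $w$ on the half-space $\set{(y,t,z);\; z\ge0}$ of dimension $d+1$, where $d\ge2$. They are the \emph{face weights} $z^{a}$ and $z^{2-a}$, and the \emph{edge weight} $\omega_{0}$. Each is homogeneous. It is invariant under the translations by a subspace $T$, equal to $\set{z=0}$ for a face and to $\set{t=z=0}$ for the edge. We write
\begin{equation*}
  \norm{G}_{r}^{2}:=\int_{B_{r}^{+}}\abs{G}^{2}w\;\Big/\int_{B_{r}^{+}}w .
\end{equation*}
Equations on $B_{r}^{+}$ are tested with Lipschitz functions $\zeta$ which vanish near the spherical part of the boundary. For these, a radial integration gives $\norm{\zeta}_{r}\le Cr\norm{\nabla\zeta}_{r}$.

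\begin{lem}\label{lem:model}
Each model weight satisfies the Poincar\'e inequality on $B_{1}^{+}$. There is $\alpha_{0}=\alpha_{0}(s)\in(0,1]$ such that, if $v\in H^{1}(B_{1}^{+},w)$ satisfies $\int w\nabla v\cdot\nabla\zeta=0$ for all $\zeta$, then for some $c\in T$
\begin{equation*}
  \norm{\nabla v-c}_{r}\le Cr^{\alpha_{0}}\norm{\nabla v}_{1}, \qquad 0<r\le1 .
\end{equation*}
\end{lem}

\begin{proof}
For the face weights, the Poincar\'e inequality is classical. The estimate follows from the smoothness of conormal solutions, with $c=\nabla v(0)$.

For the edge weight, \eqref{eq:model} gives
\begin{equation*}
  \omega_{0}\,dX=s^{2}\,b(\vartheta)\,d\vartheta\,d\rho\,dy, \qquad \abs{\nabla v}^{2}=\abs{\nabla_{y}v}^{2}+v_{\rho}^{2}+\frac{v_{\vartheta}^{2}}{\rho^{2}} .
\end{equation*}
Write $v=\bar{v}+v^{\perp}$, where $\bar{v}(y,\rho)$ is the mean of $v$ with respect to $b(\vartheta)\,d\vartheta$. This decomposition is orthogonal for the $L^{2}$ norm and for the Dirichlet form. At both ends of $(0,\pi)$, the function $b$ behaves like a power with exponent greater than $-1$. Hence there is $\mu_{1}=\mu_{1}(s)>0$ such that
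\begin{equation}\label{eq:angular}
  \int_{0}^{\pi}(v^{\perp}_{\vartheta})^{2}\,b\,d\vartheta\ge\mu_{1}\int_{0}^{\pi}(v^{\perp})^{2}\,b\,d\vartheta .
\end{equation}
Together with the Euclidean Poincar\'e inequality for $\bar{v}$, on a half-ball of $\RR^{d}$, this proves the Poincar\'e inequality for $\omega_{0}$.

If $v$ is a solution, so are $\bar{v}$ and $v^{\perp}$. The function $\bar{v}$ is harmonic in $(y,\rho)$ and satisfies the Neumann condition at $\rho=0$. Thus $\norm{\nabla\bar{v}-c}_{r}\le Cr\norm{\nabla v}_{1}$, with $c=\nabla_{y}\bar{v}(0)\in T$.

To estimate $v^{\perp}$, let $\gamma_{1}>1$ be defined by $\gamma_{1}(\gamma_{1}-1)=\mu_{1}$. Let $Q$ be the self-adjoint operator of the weighted Dirichlet form on the unit half-sphere, restricted to functions with zero mean in $\vartheta$. On the half-sphere $\set{\abs{y}^{2}+\rho^{2}=1,\ \rho>0}$ of $\RR^{d}$, the positive function $\rho^{\gamma_{1}}$ satisfies
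\begin{equation*}
  \Big(-\Delta+\frac{\mu_{1}}{\rho^{2}}\Big)\rho^{\gamma_{1}}=\gamma_{1}(\gamma_{1}+d-2)\,\rho^{\gamma_{1}} .
\end{equation*}
A Lipschitz function with zero mean in $\vartheta$ is $O(\rho)$, so the ground state substitution produces no boundary term. With~\eqref{eq:angular}, it gives $Q\ge\gamma_{1}(\gamma_{1}+d-2)$. Let $H\ge\gamma_{1}$ be the self-adjoint operator defined by $H(H+d-2)=Q$. We separate variables, and discard the singular branch because the energy is finite. This gives $v^{\perp}(r\,\cdot)=r^{H}e$, where $e$ is the trace of $v^{\perp}$ on the unit half-sphere. Hence
\begin{equation*}
  \int_{B_{r}^{+}}\omega_{0}\abs{\nabla v^{\perp}}^{2}=r^{d-2}\langle Hr^{2H}e,e\rangle\le r^{d-2+2\gamma_{1}}\int_{B_{1}^{+}}\omega_{0}\abs{\nabla v^{\perp}}^{2}.
\end{equation*}
The $\omega_{0}$-measure of $B_{r}^{+}$ is a multiple of $r^{d}$, so we may take $\alpha_{0}=\min(1,\gamma_{1}-1)$.
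\end{proof}

\begin{lem}\label{lem:pointwise}
Let $0<\alpha<\alpha_{0}$, and let $v\in H^{1}(B_{1}^{+},w)$ satisfy
\begin{equation}\label{eq:variable}
  \int w\,(A\nabla v-F)\cdot\nabla\zeta=\int wf\zeta
\end{equation}
for all $\zeta$. Suppose that
\begin{equation*}
  \abs{A-I}+\abs{F-F(0)}\le C_{0}\abs{X}^{\alpha}, \qquad \abs{F(0)}+\abs{f}+\norm{\nabla v}_{1}\le C_{0}.
\end{equation*}
Then there is a vector $V$, with $V-F(0)\in T$, such that $\abs{V}\le C$ and $\norm{\nabla v-V}_{r}\le Cr^{\alpha}$ for $0<r\le1$.
\end{lem}

\begin{proof}
Subtracting $F(0)\cdot X$ from $v$ replaces $F$ by $F-AF(0)$. We may thus assume that $F(0)=0$. Let $e(r):=\min_{c\in T}\norm{\nabla v-c}_{r}$, and let $c_{r}$ achieve the minimum. Let $v^{0}$ be the solution of the model equation in $B_{r}^{+}$ which agrees with $v$ on the spherical boundary. Testing with $v-v^{0}$, we get
\begin{equation*}
  \norm{\nabla(v-v^{0})}_{r}\le Cr^{\alpha}\big(e(r)+\abs{c_{r}}+1\big).
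\end{equation*}
The function $v^{0}-c_{r}\cdot X$ also solves the model equation. Lemma~\ref{lem:model} gives, for $0<\sigma<1$,
\begin{equation*}
  e(\sigma r)\le C\sigma^{\alpha_{0}}e(r)+C_{\sigma}r^{\alpha}\big(e(r)+\abs{c_{r}}+1\big), \qquad \abs{c_{\sigma r}-c_{r}}\le C_{\sigma}e(r).
\end{equation*}
Fix $\sigma$ such that $C\sigma^{\alpha_{0}}\le\sigma^{\alpha}/4$, then $r_{0}$ such that $C_{\sigma}r_{0}^{\alpha}\le\sigma^{\alpha}/4$. Set
\begin{equation*}
  r_{j}:=\sigma^{j}r_{0}, \qquad b_{j}:=r_{j}^{-\alpha}e(r_{j}), \qquad M_{j}:=1+\max_{i\le j}\abs{c_{r_{i}}} .
\end{equation*}
Then $b_{j+1}\le b_{j}/2+CM_{j}$, so that $b_{j}\le CM_{j}$ and $M_{j+1}\le(1+Cr_{j}^{\alpha})M_{j}$. Hence $M_{j}$ and $b_{j}$ are bounded. It follows that $c_{r_{j}}$ converges, at the rate $r_{j}^{\alpha}$, to a vector $V\in T$ with the required properties.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:schauder}]
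By lemma~\ref{lem:weight}, $\omega$ is locally comparable, in bi-Lipschitz coordinates, to a model weight or to a constant. Since $S$ is compact and connected, the Poincar\'e inequality follows from the local ones. For the estimate, we may assume by linearity that the sum of the norms on the right hand side equals $1$.

(a) We first record a consequence of lemma~\ref{lem:pointwise}. The vector $c:=V-F(0)$ belongs to $T$, so $\int w\,c\cdot\nabla\zeta=0$. Therefore $v-V\cdot X$ satisfies~\eqref{eq:variable} with $F$ replaced by
\begin{equation}\label{eq:reduced}
  F-AV+c=\big(F-F(0)\big)-(A-I)V .
\end{equation}
Suppose that $A$ and $F$ have bounded $C^{\alpha}$ semi-norms on the Whitney sets at the origin, taken relative to $T$. Rescale such a set, slightly enlarged, from size $r$ to unit size. Then the field~\eqref{eq:reduced} is $O(r^{\alpha})$ in $C^{\alpha}$, the function $f$ becomes $O(r)$, and $\nabla v-V$ is $O(r^{\alpha})$ in the weighted $L^{2}$ norm. So if a local $C^{1,\alpha}$ estimate is known away from $T$, it gives
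\begin{equation}\label{eq:whitney-bound}
  \abs{\nabla v-V}\le Cr^{\alpha}, \qquad [\nabla v]_{C^{\alpha}}\le C \qquad\text{on }\cW_{r}(0).
\end{equation}

(b) Consider~\eqref{eq:variable} with a face weight, where $F\in C^{\alpha}$ and $A\in C^{\alpha}$ is symmetric and uniformly elliptic. At each point of the face, a linear change of variables, which multiplies $z$ by a constant, reduces $A$ to the identity at that point. We apply lemma~\ref{lem:pointwise}. The classical interior Schauder estimate then gives~\eqref{eq:whitney-bound}, and lemma~\ref{lem:whitney} gives a local $C^{1,\alpha}$ estimate up to the face. A smooth positive factor in the weight can be absorbed in $A$, $F$ and $f$. By lemma~\ref{lem:weight}~(2), this proves the proposition away from $\Sigma$.

(c) At a point of $\Sigma$, we use the coordinates of lemma~\ref{lem:weight}~(3). On the cylinder, $\tau$ is one more variable $y$. After division by the constant $c$ of that lemma, the equation takes the form~\eqref{eq:variable} with $w=\omega_{0}$. The new coefficients satisfy the hypotheses of lemma~\ref{lem:pointwise}, and their $C^{\alpha}$ semi-norms on the Whitney sets are bounded. Away from the edge, $\omega_{0}$ is locally a smooth positive multiple of a face weight or of a constant. Hence (b) supplies the local estimate needed in (a), and~\eqref{eq:whitney-bound} holds uniformly along $\Sigma$. The coordinates being of class $C^{1,\gamma}$, the same bounds hold in smooth coordinates. Lemma~\ref{lem:whitney} now shows that $\nabla v$ is of class $C^{\alpha}$ up to $\Sigma$, with the stated bound.
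\end{proof}

\end{document}
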